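\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\B}{\mathcal B}

\title{FIFO is Optimal Without Clairvoyance,\\ and Clairvoyance is Enough for All DAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parallel jobs, each a directed acyclic graph (DAG) of unit-time subjobs, arrive online at $m$ identical processors. The objective is to minimize the maximum flow time. A non-clairvoyant scheduler sees a subjob only once it is ready. Agrawal, Druzgal, Prabhu, and Zhao recently proved that the best competitive ratio of such a scheduler is $\Theta(\min\{m,\opt\})$, where $\opt$ is the offline optimum. They asked whether knowing each DAG on arrival permits a constant ratio.

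We determine the non-clairvoyant ratio exactly. For every $m$ it is $m+1-1/m$, so First-In-First-Out (FIFO) is optimal, even among randomized schedulers and even on out-trees. If the total work of each job is announced on arrival, the ratio is exactly $m$. For jobs of depth at most $D$, the non-clairvoyant ratio is $\Theta(\min\{m,1+D^2/\opt\})$.

We also answer their question by giving a $76$-competitive clairvoyant scheduler for arbitrary DAGs, without speed augmentation. This scheduler takes exponential time. Under the Small Set Expansion Hypothesis, achieving any constant factor is NP-hard, even offline.
\end{abstract}

\section{Introduction}

A parallel program can be described by a DAG whose vertices are units of work and whose edges are dependences. We consider a stream of such programs sharing $m$ identical processors, and we wish to minimize the longest time that any of them spends in the system. A \emph{clairvoyant} scheduler is shown the whole DAG when a job arrives. A \emph{non-clairvoyant} scheduler discovers a vertex only after all its predecessors have been processed.

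With processors $1+\epsilon$ times faster than those of the optimum, FIFO has a constant competitive ratio~\cite{ALLM}. Without extra speed, a scheduler may never recover the capacity that it leaves idle. Agrawal, Moseley, Newman, and Pruhs~\cite{AMNP} showed that FIFO then has ratio $\Omega(\log m)$, and they gave an $O(1)$-competitive clairvoyant scheduler for out-trees. Agrawal, Druzgal, Prabhu, and Zhao~\cite{ADPZ} proved a lower bound of $\Omega(\min\{m,\opt\})$ for all non-clairvoyant schedulers and matched it up to a constant factor. In terms of $m$, the strongest lower bound in their paper is $\lfloor m/2\rfloor$, while their upper bound for FIFO is $m+1-1/m$. Our first theorem closes this gap.

\begin{theorem}\label{thm:exact}
For every $m\ge2$, no non-clairvoyant scheduler has competitive ratio less than $m+1-1/m$. This holds for randomized schedulers against an oblivious adversary, and when every job is an out-tree. Hence the optimal ratio is exactly $m+1-1/m$, and FIFO attains it.
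\end{theorem}

The ratio in Theorem~\ref{thm:exact} is approached as $\opt$ grows. The next theorem covers all values of $\opt$, up to a constant factor, and shows that the difficulty is governed by the depth of the jobs.

\begin{theorem}\label{thm:depth}
For all integers $1\le D\le\Lambda$, every non-clairvoyant scheduler has expected maximum flow time $\Omega(\min\{m\Lambda,\Lambda+D^2\})$ on some instance with $\opt\le\Lambda$ whose jobs are out-trees of depth at most $D$. Conversely, one deterministic non-clairvoyant scheduler, which knows neither $\opt$ nor $D$, has maximum flow time at most
\[
152\min\bigl\{m\opt,\ \max\{\opt,D^2\}\bigr\}
\]
on every instance of DAGs of depth at most $D$.
\end{theorem}

Depth never exceeds $\opt$, so the case $D=\opt$ is the $\Theta(\min\{m,\opt\})$ bound of~\cite{ADPZ}. For $D=O(\sqrt{\opt})$ we obtain a constant ratio without clairvoyance.

The paper~\cite{ADPZ} ends with two questions. The first is whether clairvoyance permits a constant, or even logarithmic, ratio for general DAGs or for series-parallel DAGs. The second is what partial information is useful. We settle the first question, and we settle the second for the total work of a job.

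\begin{theorem}\label{thm:clair}
There is a deterministic clairvoyant scheduler with competitive ratio at most $76$ for arbitrary DAGs.
\end{theorem}

\begin{theorem}\label{thm:work}
If a non-clairvoyant scheduler is told the number of subjobs in each job on arrival, the optimal competitive ratio is exactly $m$, with or without randomization.
\end{theorem}

The scheduler of Theorem~\ref{thm:clair} uses exhaustive search. Our last result gives evidence that it cannot be made efficient.

\begin{theorem}\label{thm:hard}
Assume the Small Set Expansion Hypothesis. For every fixed integer $k\ge1$, given $m$, an instance, and an integer $L$, it is NP-hard to distinguish $\opt\le L$ from $\opt>kL$.
\end{theorem}

The table compares the competitive ratios with the previous bounds from~\cite{ADPZ,AMNP}.

\begin{center}\small
\begin{tabular}{|l|c|c|}
\hline
\textbf{Setting} & \textbf{Previous Bounds} & \textbf{This Paper}\\ \hline
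Non-clairvoyant & between $\lfloor m/2\rfloor$ and $m+1-1/m$ & exactly $m+1-1/m$\\ \hline
Non-clairvoyant, depth $\le D$ & $O(\min\{m,\opt\})$ & $\Theta(\min\{m,1+D^2/\opt\})$\\ \hline
Total work known & between $\lfloor m/2\rfloor$ and $m+1-1/m$ & exactly $m$\\ \hline
Clairvoyant & $O(\min\{m,\opt\})$; $O(1)$ for out-trees & at most $76$\\ \hline
\end{tabular}
\end{center}

\subsection{Technical Overview}

\paragraph{The Exact Lower Bound.}
We start from the layered jobs of~\cite{ADPZ}. Their adversary occasionally makes all alive jobs sequential at once, and the resulting idle slots add up to a backlog. We use about $m\sqrt L$ layers for a job of work $mL$. The optimum is then $(1+o(1))L$, and an idle slot can be forced whenever at most $m-1$ jobs are alive. This gives ratio $m$.

To go further, we exploit uncertainty about where a job ends. Two jobs arrive $(1-1/m)L$ steps apart. One will have work $(m-1)L$ and the other $mL$, and the optimum can handle either assignment. The job that first receives $(m-1)L$ units of processing turns out to be the short one. If this happens early, too few jobs remain alive and a slot is wasted. If it happens late, the older job reveals a long path.

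\paragraph{Reserves.}
Both of our constant-factor analyses use one algorithm. We group jobs into batches and set aside a \emph{reserve} in each batch. This is a list of subjobs that can be consumed at any rate up to $m$ per step. The reserve of a batch fills every gap that arises while we finish the preceding batch and prepare the reserve of the following one. The list may contain blanks, which stand for idle slots, provided that they can be charged to spare capacity in the instance.

\paragraph{Finding a Reserve.}
Without clairvoyance, one wide level of a batch serves as its reserve. A batch with no wide level has little work and can afford blanks. With clairvoyance, we use a stretch of the optimal schedule. A single stretch may be too rigid, since postponing one subjob can block the entire next step. However, two stretches that are $\opt$ steps apart involve different jobs. Interleaving their steps gives a list in which any $m$ consecutive entries are independent, and its blanks are slots that the optimum also leaves idle.

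\paragraph{Computational Hardness.}
A bipartite graph defines a job that can keep the machine nearly full if the graph has a large biclique, and that must stall repeatedly if it has only small ones. Consecutive jobs use very different time scales, so a bounded number of them cannot cover one another's stalls.

\section{Preliminaries}

\paragraph{Jobs and Schedules.}
We use the model of~\cite{ADPZ} and assume $m\ge2$. A job $J$ is a nonempty DAG with an integer release time $r_J\ge0$. Its vertices are its \emph{subjobs}, and their number is its \emph{work}. Timestep $t$ is the interval $[t,t+1)$, in which each processor can process one subjob. An unprocessed subjob is \emph{ready} if its job has been released and all its predecessors were processed in earlier steps. Only ready subjobs may be processed.

The \emph{level} of a subjob is the number of vertices on a longest path ending at it. The \emph{depth} of a job is its largest level. A released, unfinished job is \emph{alive}, and its \emph{age} at time $t$ is $t-r_J$. If its last subjob is processed in step $t$, its \emph{flow time} is $t+1-r_J$. We write $\opt$ for the smallest possible maximum flow time.

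\paragraph{Online Schedulers.}
No scheduler knows future releases. A non-clairvoyant scheduler knows the past release times, the subjobs that have been ready so far, their jobs, and the edges among them. In particular, it knows the level of each ready subjob. A \emph{work-aware} scheduler also learns the work of each job on release. A scheduler is $c$-competitive if its expected maximum flow time is at most $c\opt$ on every fixed instance. FIFO processes as many ready subjobs as possible, preferring those of older jobs.

\paragraph{Two Known Facts.}
The following statements are from~\cite{ADPZ}. We include short proofs for completeness.

\begin{proposition}\label{prop:basic}
Every job has depth at most $\opt$. For integers $a\le b$, the jobs released at times $a,\ldots,b$ have total work at most $m(b-a+\opt)$.
\end{proposition}
\begin{proof}
An optimal schedule processes each path in distinct steps within $\opt$ of its release, and it processes all the stated work during $[a,b+\opt)$.
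\end{proof}

\begin{proposition}\label{prop:fifo}
FIFO has maximum flow time at most $(m+1-1/m)\opt$.
\end{proposition}
\begin{proof}
Fix a job $J$ released at $r$. Take the least $a\le r$ such that at least $m$ jobs are alive in every step of $[a,r)$. At time $a$, fewer than $m$ earlier jobs remain, with work at most $(m-1)m\opt$. FIFO is fully busy in $[a,r)$. By Proposition~\ref{prop:basic}, at most $m^2\opt$ released work therefore remains at time $r$.

Until $J$ finishes, each step either processes $m$ units of this work or processes all ready subjobs of $J$. Let $x$ count the steps of the first kind and $y$ the others. Then $y\le\opt$ and $mx+y\le m^2\opt$, so $x+y\le(m+1-1/m)\opt$.
\end{proof}

\section{Lower Bounds for Non-Clairvoyant Algorithms}

We first describe a family of adversaries. The layered jobs, the choice of keys, the accumulation of idle slots, and the use of repetition against randomization follow~\cite{ADPZ}. The improvements come from the parameters, the release pattern, and the adaptive job sizes in Section~\ref{sec:exact}.

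\subsection{Cyclic Instances}

Fix positive integers $L,w,h$ and $P\ge L$. Put
\[
d:=h+\lfloor mL/w\rfloor+3,
\]
and assume $d\le L$. The instance has $N:=mP+1$ consecutive \emph{cycles} of $P$ steps each. The last $h$ steps of a cycle are its \emph{forcing interval}. Every job has work at most $mL$ and is released at least $L$ steps before the end of its cycle.

\paragraph{The Layers.}
A job is built from layers. Each layer has a \emph{key}, which is the parent of every subjob of the next layer. The keys form a path called the \emph{spine}. Against a deterministic scheduler, the adversary follows two rules.
\begin{enumerate}[label=(\roman*)]
\item The key of a layer is a subjob processed in the step that finishes the layer.
\item The first layer has one subjob. So does every layer that becomes ready during the forcing interval of the job's own cycle. Every other layer has $w$ subjobs, except that at most two layers per job are cut short to reach a prescribed amount of work.
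\end{enumerate}
At most one layer of a job becomes ready per step. These rules thus produce an out-tree with at most $1+h+\lfloor mL/w\rfloor+2=d$ layers. Each choice is made before the scheduler can observe it, so the scheduler behaves identically on the resulting fixed instance.

\begin{lemma}\label{lem:offline}
Suppose each job consists of a spine and of leaves attached to the first $d$ vertices of the spine. Suppose there are disjoint intervals of steps $I_J\subseteq[r_J,r_J+L)$ such that $J$ has at most $|I_J|$ spine vertices and work at most $m|I_J|$. Then $\opt\le L+d$.
\end{lemma}
\begin{proof}
During $I_J$, processor $1$ processes the spine of $J$ and then as many leaves as it can. At most $(m-1)|I_J|$ leaves remain, and all are ready $d$ steps after $I_J$ begins. The other processors process them during $I_J+d$. These shifted intervals are disjoint, and $J$ finishes by time $r_J+L+d$.
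\end{proof}

\begin{lemma}\label{lem:idle}
Let $k(w+h)<mh$. Suppose all jobs follow rules \textup{(i)} and \textup{(ii)}, every cycle releases exactly $mP$ work, and at most $k$ jobs of each cycle are unfinished when its forcing interval begins. Then some job has flow time greater than $P+L-h$.
\end{lemma}
\begin{proof}
Suppose not. Then each job finishes before the forcing interval of the next cycle begins. Hence at most $k$ jobs are processed in any forcing interval, and all belong to that cycle. Each of them supplies at most $w$ subjobs from its current layer and at most $h$ one-vertex layers. Since $k(w+h)<mh$, every cycle contains an idle slot.

The $N$ cycles release $NmP$ work, so at least $N>mP$ work is unfinished at time $NP$. Only jobs of the last cycle can be alive then, and their total work is $mP$. This is a contradiction.
\end{proof}

For fixed parameters, each of our adversaries has finitely many possible outputs. The next lemma then handles randomization with an arbitrarily small loss.

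\begin{lemma}\label{lem:random}
Let $\mathcal I$ be a finite family of instances with $\opt\le\Lambda$, and let $F$ be a positive integer. Suppose every deterministic non-clairvoyant scheduler has maximum flow time greater than $F$ on some member. Then, for every $\epsilon>0$, every randomized non-clairvoyant scheduler has expected maximum flow time at least $(1-\epsilon)F$ on some concatenation of members with $\opt\le\Lambda$. The same holds for work-aware schedulers.
\end{lemma}
\begin{proof}
Let $Z$ be an integer larger than $\max\{F,\Lambda\}$ plus the largest release time in $\mathcal I$. Draw $M$ members independently and uniformly, and delay the $i$th by $iZ$. Every outcome has $\opt\le\Lambda$.

Fix the scheduler's random bits and the first $i-1$ samples, and suppose that none of their jobs is alive at age $F$. The system is then empty when sample $i$ begins, and the scheduler continues deterministically. With probability at least $1/|\mathcal I|$, some job of sample $i$ is alive at age $F$. This event is decided before the next sample begins. Thus all flow times are at most $F$ with probability at most $(1-1/|\mathcal I|)^M$, which is at most $\epsilon$ for large $M$. Averaging over the samples gives a fixed instance.
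\end{proof}

\subsection{The Exact Bound}\label{sec:exact}

Let $w\ge5m$ be a multiple of $m$, and set
\begin{equation}\label{eq:param}
L:=w^2,\qquad h:=mw,\qquad d=2mw+3.
\end{equation}
Then $d\le L/2$ and $(m-1)(w+h)<mh$. Put $s:=(1-1/m)L$ and $P:=s+(m-1)L$.

\paragraph{The Hard Instance.}
We measure time from the start of a cycle. Job $A$ arrives at time $0$ and job $B$ at time $s$. For $i=1,\ldots,m-2$, an \emph{ordinary} job of work $mL$ arrives at time $s+iL$. The last release is at time $P-L$.

The first $ms=(m-1)L$ subjobs of $A$ form its \emph{body}, and likewise for $B$. In both jobs, a layer is cut short if necessary so that it ends exactly where the body ends. The adversary completes these jobs as follows.
\begin{description}
\item[Early case.] At least one body is finished by time $P-h$. The job whose body finishes first ends with its body, with ties going to $A$. The other job continues under rules (i) and (ii) until it has $mL$ subjobs.
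\item[Late case.] Neither body is finished by time $P-h$. Job $B$ ends with its body. In job $A$, a path of $L-d$ further subjobs extends the spine from the last key of the body.
\end{description}
In both cases, the continuation of a job is decided by the time its body is finished.

\begin{lemma}\label{lem:exactopt}
The instance satisfies $\opt\le L+d$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:offline}. Each ordinary job receives the $L$ steps starting at its release. If $A$ ends with its body, take $I_A=[0,s)$ and $I_B=[s,s+L)$. Otherwise $B$ ends with its body, and we take $I_A=[0,L)$ and $I_B=[L,L+s)$.

These intervals partition the cycle, and each lies in $[r_J,r_J+L)$. Each job has work at most $m|I_J|$. Every spine has at most $d\le s$ vertices, except that of $A$ in the late case, which has at most $L=|I_A|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Consider a deterministic scheduler, and let $F:=P+L-h-d$. If some cycle is in the late case, the body of its job $A$ finishes after time $P-h$. The path takes $L-d$ more steps, so $A$ has flow time greater than $F$.

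Otherwise every cycle is in the early case. Each cycle then releases exactly $ms+(m-1)mL=mP$ work. One of its $m$ jobs is finished when the forcing interval begins. Lemma~\ref{lem:idle} with $k=m-1$ again gives flow time greater than $F$.

Since $P+L=(m+1-1/m)L$, Lemmas~\ref{lem:exactopt} and~\ref{lem:random} show that every deterministic or randomized scheduler has ratio at least
\[
\frac{F}{L+d}=\frac{(m+1-1/m)w^2-3mw-3}{w^2+2mw+3}.
\]
This tends to $m+1-1/m$ as $w\to\infty$. Proposition~\ref{prop:fifo} supplies the matching upper bound.
\end{proof}

\subsection{Jobs of Equal Work}

For the other two lower bounds, let $k\ge1$ satisfy $k(w+h)<mh$, and take $P=kL$. Each cycle releases $k$ jobs of work $mL$, at times $0,L,\ldots,(k-1)L$. Lemmas~\ref{lem:offline} and~\ref{lem:idle} give
\begin{equation}\label{eq:uniform}
\opt\le L+d\qquad\text{and}\qquad\text{maximum flow time}>(k+1)L-h.
\end{equation}
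The work of each job is fixed in advance, so this also holds against work-aware schedulers.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:work}]
Use the parameters~\eqref{eq:param} and $k=m-1$. By~\eqref{eq:uniform} and Lemma~\ref{lem:random}, the ratio is at least $(mL-h)/(L+d)$, which tends to $m$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:depth}]
Releasing $m\Lambda$ one-vertex jobs at once forces flow time $\Lambda$, with $\opt=\Lambda$. It remains to force $\Omega(\min\{m\Lambda,D^2\})$, and we may assume $D\ge16$. Take
\[
L:=\lfloor\Lambda/2\rfloor,\qquad h:=\lfloor D/8\rfloor,\qquad w:=\lceil mL/h\rceil\le 2mL/h.
\]
Then $d\le2h+3\le D/2$. Hence $d\le L$, the depth is at most $D$, and $L+d\le\Lambda$.

Let $k$ be the largest integer with $k\le m/2$ and $k<h^2/(4L)$. Then $kw<mh/2$ and $kh\le mh/2$. If $k\ge1$, then~\eqref{eq:uniform} forces flow time greater than $(k+1)L-h\ge(k+1)L/2$. If $k=0$, the one-vertex jobs already force flow time at least $(k+1)L/2$. By the maximality of $k$,
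\[
(k+1)L/2\ge\min\{mL/4,\ h^2/8\}=\Omega(\min\{m\Lambda,D^2\}).
\]
Lemma~\ref{lem:random} extends the bound to randomized schedulers.
\end{proof}

\section{Scheduling with a Reserve}

We now prove Theorem~\ref{thm:clair} and the upper bound in Theorem~\ref{thm:depth}. The out-tree algorithm of~\cite{AMNP} also batches jobs and separates each batch into a head and a part that packs well. It obtains that part from the structure of trees, whereas the reserves below exist for all DAGs.

\subsection{The Reserve Algorithm}

The algorithm has two parameters: an even integer $G\ge2$, which is a guess for $\opt$, and a positive integer $\Delta$, which is a guess for the depth. Section~\ref{sec:doubling} removes the need to know them. Let $T:=3G$. For each integer $j$, the \emph{batch} $\B_j$ is the disjoint union of the jobs released in $[jT,(j+1)T)$. Batches with $j<0$ are empty.

A \emph{split} of a batch consists of a list $R$, its \emph{reserve}, and a set $H$, its \emph{head}. The list has $m\Delta$ entries. Each entry is either a \emph{blank} or a subjob of the batch, and no subjob is listed twice. The head is a set of unlisted subjobs of the batch. We require two conditions.
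\begin{enumerate}[label=(S\arabic*)]
\item Every predecessor of a subjob in $H$ belongs to $H$.
\item Every predecessor of a listed subjob $v$ belongs to $H$ or is listed at least $m$ positions before $v$.
\end{enumerate}
Every batch has a split, since all entries may be blanks. Given a split $(H_j,R_j)$ of each batch $\B_j$, the algorithm runs stages $j=-1,0,1,\ldots$ in order.

\medskip
\noindent\textbf{Reserve Algorithm: stage $j$.}
\begin{enumerate}
\item Wait until the previous stage is over and the time is at least $(j+2)T$.
\item The two \emph{active sets} are $H_{j+1}$ and the set of unprocessed subjobs of $\B_{j-1}$.
\item While an active set has unprocessed subjobs, perform the following timestep. The \emph{candidates} are the unprocessed subjobs of lowest level in each active set. If there are at least $m$ candidates, process $m$ of them. Otherwise process all of them, and give each remaining processor the next unused entry of $R_j$. A processor idles if it receives a blank or if the list is exhausted.
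\end{enumerate}
\medskip

Thus $H_j$ is processed in stage $j-1$, a prefix of $R_j$ is used in stage $j$, and the rest of $\B_j$ is processed in stage $j+1$. The schedule is valid. Indeed, $\B_{j+1}$ is fully released when stage $j$ starts, and candidates are ready by (S1) and the choice of lowest levels. Each step uses fewer than $m$ consecutive entries of $R_j$, so these entries are ready by (S2).

Let $W_j$ be the work of $\B_j$, and let $\beta_j$ be the number of blanks in $R_j$.

\begin{lemma}\label{lem:reserve}
Suppose every job has depth at most $\Delta$ and, for all integers $a\le b$,
\begin{equation}\label{eq:budget}
\sum_{j=a}^{b}(W_j+\beta_j)\le m\bigl((b-a+1)T+G\bigr).
\end{equation}
Then the Reserve Algorithm has maximum flow time at most $19G$.
\end{lemma}
\begin{proof}
A step that draws on the reserve finishes the lowest remaining level of each unfinished active set. A stage therefore has at most $\Delta$ such steps, and its reserve is never exhausted. In every step of stage $j$, each processor thus consumes a subjob or a blank belonging to one of $\B_{j-1},\B_j,\B_{j+1}$. Nothing is consumed twice.

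Let $e_i$ be the time at which stage $i$ ends. Let $a\le i$ be the last stage that starts at exactly time $(a+2)T$; stage $-1$ always does. Stages $a,\ldots,i$ run without a break. By~\eqref{eq:budget},
\[
m\bigl(e_i-(a+2)T\bigr)\le\sum_{j=a-1}^{i+1}(W_j+\beta_j)\le m\bigl((i-a+3)T+G\bigr).
\]
Hence $e_i\le(i+5)T+G$. A job of $\B_j$ is released no earlier than $jT$ and finishes by $e_{j+1}$. Its flow time is at most $6T+G=19G$.
\end{proof}

\subsection{Reserves with Clairvoyance}

Set $\Delta:=G$. Once $\B_j$ has been released, the scheduler finds a split of $\B_j$ with the fewest blanks by exhaustive search. This uses no information about later batches.

\begin{lemma}\label{lem:clair}
If $G\ge\opt$, these splits satisfy~\eqref{eq:budget}. Hence the maximum flow time is at most $19G$.
\end{lemma}
\begin{proof}
Fix an optimal schedule $\mathcal S$ of the whole instance, and regard it as idle at negative times. Let $z_j$ be its number of idle slots in $[jT,(j+1)T)$. We first show that $\beta_j\le z_j$.

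Consider the two windows
\[
[jT+G,\ jT+3G/2)\qquad\text{and}\qquad[jT+5G/2,\ jT+3G).
\]
All flow times in $\mathcal S$ are at most $G$. Therefore only jobs of $\B_j$ are processed in these windows, and no job is processed in both. Let $X_i$ list the subjobs processed in the $i$th step of the first window, padded with blanks to length $m$. Define $Y_i$ in the same way for the second window. Take the concatenation
\[
R:=X_1Y_1X_2Y_2\cdots X_{G/2}Y_{G/2}.
\]
This list has $mG$ entries and at most $z_j$ blanks. For each job that is processed in one of the windows, put into $H$ all its subjobs that $\mathcal S$ processes before that window.

No subjob of $H$ is listed, and (S1) holds because $\mathcal S$ respects precedence. For (S2), let $u$ be a predecessor of a listed subjob $v$. If $u\notin H$, then $u$ is processed in an earlier step of the same window as $v$. An entire block of $m$ entries from the other window then lies between $u$ and $v$ in $R$. Thus $(H,R)$ is a split, and $\beta_j\le z_j$.

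Finally, the subjobs of $\B_a,\ldots,\B_b$ and the idle slots counted by $z_a,\ldots,z_b$ occupy distinct slots of $\mathcal S$ in $[aT,(b+1)T+G)$. This proves~\eqref{eq:budget}. The depth is at most $\opt\le\Delta$, so Lemma~\ref{lem:reserve} applies.
\end{proof}

\subsection{Reserves without Clairvoyance}

Set $\Delta:=\lfloor\sqrt G\rfloor$. Call a batch \emph{heavy} if one of its levels has at least $m\Delta$ subjobs, and \emph{light} otherwise. In a heavy batch, the reserve consists of $m\Delta$ subjobs of the first such level, and the head consists of all lower levels. In a light batch, the head is the whole batch and the reserve consists of blanks. Both choices satisfy (S1) and (S2).

The resulting algorithm is non-clairvoyant. It processes a head level by level. Whenever it finishes a level, the entire next level is ready, so it can count that level and decide whether the head has ended.

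\begin{lemma}\label{lem:shallow}
If all jobs have depth at most $D$ and $G\ge\max\{\opt,D^2\}$, these splits satisfy~\eqref{eq:budget}. Hence the maximum flow time is at most $19G$.
\end{lemma}
\begin{proof}
We have $D\le\Delta$, so a light batch satisfies
\[
W_j+\beta_j\le m\Delta^2+m\Delta\le2mG=m(T-G).
\]
A run of $q$ consecutive heavy batches has no blanks, and its work is at most $m(qT+G)$ by Proposition~\ref{prop:basic}. If $\ell$ of the batches $\B_a,\ldots,\B_b$ are light, the heavy ones form at most $\ell+1$ runs. The left side of~\eqref{eq:budget} is therefore at most
\[
m\bigl((b-a+1)T-\ell G+(\ell+1)G\bigr),
\]
as required. Now apply Lemma~\ref{lem:reserve}.
\end{proof}

\subsection{Removing the Guesses}\label{sec:doubling}

We use doubling with delayed releases, as in~\cite{ADPZ}. For $p=1,2,\ldots$, let $\theta_p:=19\cdot2^p$. Phase $p$ runs a fresh copy of a scheduler $\mathcal A_p$, specified below. It presents the unprocessed part of every unfinished or future job $J$ to $\mathcal A_p$ with release time $r_J+\theta_p$. Phase $1$ starts at time $0$. Phase $p$ ends, and the next begins, as soon as some job is alive at age $2\theta_p$.

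At the start of phase $p>1$, every alive job has age at most $2\theta_{p-1}=\theta_p$. None of the delayed release times is therefore in the past. Deleting processed subjobs and shifting all releases equally increases neither the optimum nor the depth. If $\mathcal A_p$ has maximum flow time at most $\theta_p$ on the instance presented to it, phase $p$ never ends. In that case all flow times, including those from earlier phases, are at most $2\theta_p=38\cdot2^p$.

\begin{proof}[Proof of Theorem~\ref{thm:clair}]
Let $\mathcal A_p$ be the clairvoyant Reserve Algorithm with $G=2^p$. Some $p\ge1$ satisfies $\opt\le2^p\le2\opt$. By Lemma~\ref{lem:clair}, the algorithm never passes this phase. Its maximum flow time is at most $76\opt$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:depth}]
For odd $p$, let $\mathcal A_p$ be FIFO. For even $p$, let it be the non-clairvoyant Reserve Algorithm with $G=2^p$. By Proposition~\ref{prop:fifo}, an odd phase with $2^p\ge m\opt$ never ends. By Lemma~\ref{lem:shallow}, an even phase with $2^p\ge\max\{\opt,D^2\}$ never ends. The last phase therefore has $2^p\le4\min\{m\opt,\max\{\opt,D^2\}\}$, which gives the stated bound.
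\end{proof}

\section{An Optimal Work-Aware Algorithm}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:work}]
Number the jobs $J_1,J_2,\ldots$ in release order, with release times $r_1,r_2,\ldots$. We maintain a virtual schedule that ignores precedence. Its slots are the pairs $(t,q)$, where $t$ is a step and $q\in\{0,\ldots,m-1\}$, ordered lexicographically. On release, $J_j$ takes the first free slots with $t\ge r_j$, one for each unit of its work. The owners of the occupied slots thus appear in release order. Let $f_j$ be the virtual flow time of $J_j$, and let $G_j:=\max_{i\le j}f_i$. Both are known at time $r_j$.

We claim that $f_j\le\opt$. Let $t$ be the last virtual step of $J_j$. Take the least $a\le r_j$ such that all steps in $[a,t)$ are filled by $J_1,\ldots,J_j$. Any of these jobs that uses a step at or after $a$ was released at or after $a$. Hence more than $m(t-a)$ work is released at times $a,\ldots,r_j$. Proposition~\ref{prop:basic} gives $t-r_j<\opt$, proving the claim.

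For each virtual slot $(t,q)$ owned by $J_j$, the real schedule processes a ready subjob of $J_j$ on processor $q$ in step $t+qG_j$. Since $G_j$ is nondecreasing in $j$, no processor is assigned two subjobs in one step. Moreover, $J_j$ uses processor $q$ only during
\[
[r_j+qG_j,\ r_j+(q+1)G_j).
\]
These intervals are disjoint, so $J_j$ is asked for at most one subjob per step. An alive job always has a ready subjob. The schedule is therefore valid, and $J_j$ has flow time at most $mG_j\le m\opt$.
\end{proof}

\section{Constant Factors Are Hard to Compute}

The Small Set Expansion Hypothesis (SSEH)~\cite{RS} states that, for every $\zeta>0$, there is $\mu>0$ for which the following problem is NP-hard. Given a regular edge-weighted graph, decide whether some set containing a $\mu$ fraction of the vertices has edge expansion at most $\zeta$, or all such sets have expansion at least $1-\zeta$. We use only a consequence proved by Manurangsi.

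\begin{lemma}[\cite{Man}]\label{lem:biclique}
Assume SSEH. For every $\delta>0$, given a bipartite graph with $n$ vertices on each side, it is NP-hard to distinguish the case in which it contains $K_{(1/2-\delta)n,(1/2-\delta)n}$ (the yes case) from the case in which it contains no $K_{\delta n,\delta n}$ (the no case).
\end{lemma}

Using such a graph as a barrier between two groups of tasks is an idea from the work of Bansal and Khot~\cite{BK} and Svensson~\cite{Sve}. Here we must also prevent other jobs from filling the gap at the barrier.

\paragraph{Parameters.}
Fix $k$. Define the constants
\[
\eta_0:=1,\qquad\eta_{j+1}:=\eta_j^2/48,\qquad\eta:=\eta_k,\qquad\delta:=\eta/12,\qquad\rho:=48/\eta.
\]
All the numbers $1/\eta_j$ are integers. Let $(U,V,E)$ be a graph from Lemma~\ref{lem:biclique}. By replacing each vertex with three twins, we may assume that $n=3\lambda$ for an integer $\lambda$. In the yes case there is then a biclique with sides $U_0\subseteq U$ and $V_0\subseteq V$ of size $\lambda$. In the no case, every biclique has a side with fewer than $\delta n$ vertices. Put $m:=2n/\eta$ and $L:=2n\rho^k$.

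\paragraph{The Jobs.}
A \emph{gadget of scale $\sigma$} has a \emph{bundle} of $(m-n)\sigma$ independent subjobs for each vertex in $U\cup V$. For each $u\in U$, it also has a path of $\lambda\sigma$ subjobs that follows the entire bundle of $u$. This path precedes the entire bundle of every $v\in V$ with $uv\notin E$.

A \emph{job of scale $\sigma$} is a sequence of $L/(2n\sigma)$ such gadgets, each entirely preceding the next. It has $(m-n)L$ bundle subjobs. For $i=0,\ldots,N-1$, where $N:=2k/\eta$, release a job of scale $\rho^{\,i\bmod k}$ at time $iL$. For fixed $k$, the instance has size polynomial in $n$.

\begin{lemma}\label{lem:yes}
In the yes case, $\opt\le L$.
\end{lemma}
\begin{proof}
In each gadget, process the bundles on $m-n$ processors, taking $\sigma$ steps each, in the order $U\setminus U_0$, $U_0$, $V_0$, $V\setminus V_0$. Start each path on its own processor as soon as it is ready. The paths of $U\setminus U_0$ finish before $V_0$ starts, and the bundles of $V_0$ depend on no other paths. The paths of $U_0$ finish before $V\setminus V_0$ starts. A gadget thus takes $2n\sigma$ steps, and a job takes $L$ steps.
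\end{proof}

For the next two lemmas, assume the no case and fix any valid schedule.

\begin{lemma}\label{lem:stall}
Between the first and last steps of each gadget of scale $\sigma$, there is an interval of $\lambda\sigma$ steps in which its job processes at most $6\delta m\lambda\sigma$ bundle subjobs.
\end{lemma}
We call this interval the \emph{stall} of the gadget.
\begin{proof}
Let $t$ be the first step by whose end at least $\lceil\delta n\rceil$ bundles of $V$ have been started. Fewer than $\delta n$ vertices of $U$ are adjacent to all the corresponding vertices. Every other $u\in U$ has finished its path by time $t$, and hence its bundle by time $t-\lambda\sigma$. There is at least one such $u$, so $[t-\lambda\sigma,t)$ lies within the execution of this gadget. In this interval, fewer than $\delta n$ bundles from each side are processed. They contain at most $2\delta nm\sigma=6\delta m\lambda\sigma$ subjobs.
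\end{proof}

\begin{lemma}\label{lem:scales}
Let $0\le j\le k$, and let $S$ be a set of jobs with distinct scales, all less than $\rho^j$. In any interval of $\tau\ge\lambda\rho^j$ steps, at most $(1-\eta_j)m\tau$ bundle subjobs of $S$ are processed.
\end{lemma}
\begin{proof}
We use induction on $j$. For $j=0$, the set $S$ is empty. For the step from $j$ to $j+1$, put $\sigma:=\rho^j$ and consider an interval of length $\tau\ge\rho\lambda\sigma$. If no job of $S$ has scale $\sigma$, the induction hypothesis suffices. Otherwise let $J$ be that job, and let $g$ count its gadgets that are executed entirely within the interval.

Suppose first that $(g+2)\lambda\sigma\le\eta_j\tau/12$. At most $g+2$ gadgets of $J$ meet the interval, so $J$ supplies at most $6(g+2)\lambda\sigma m\le\eta_jm\tau/2$ bundle subjobs. The other jobs supply at most $(1-\eta_j)m\tau$. The total is at most $(1-\eta_j/2)m\tau\le(1-\eta_{j+1})m\tau$.

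Otherwise, since $\rho\ge48/\eta_j$,
\[
g\lambda\sigma>\eta_j\tau/12-2\tau/\rho\ge\eta_j\tau/24.
\]
The interval contains $g$ disjoint stalls of $J$. In each of them, Lemma~\ref{lem:stall} and the induction hypothesis bound the number of bundle subjobs of $S$ by
\[
(6\delta+1-\eta_j)m\lambda\sigma\le(1-\eta_j/2)m\lambda\sigma.
\]
Thus at least $(\eta_j/2)\,m\,(\eta_j\tau/24)=\eta_{j+1}m\tau$ slots of the interval contain no bundle subjob of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Lemmas~\ref{lem:biclique} and~\ref{lem:yes}, it remains to show that $\opt>kL$ in the no case. Suppose some schedule has maximum flow time at most $kL$. In each interval $[iL,(i+1)L)$, it processes only jobs numbered $i-k+1,\ldots,i$, and these have distinct scales. By Lemma~\ref{lem:scales}, it processes at most $(1-\eta)mL$ bundle subjobs there. All jobs finish within $N+k-1$ such intervals. Since $m-n=(1-\eta/2)m$, we obtain
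\[
N(1-\eta/2)\le(N+k-1)(1-\eta).
\]
This implies $N\eta/2<k$, contradicting the choice of $N$.
\end{proof}

\section{Related Work}

For sequential jobs, FIFO is $(3-2/m)$-competitive for maximum flow time~\cite{BCM}, and Amb\"uhl and Mastrolilli~\cite{AM} gave an optimal preemptive online algorithm. For DAG jobs, the closest results are~\cite{ALLM,AMNP,ADPZ}, discussed in the introduction. The paper~\cite{ADPZ} also treats arrivals restricted to multiples of $\opt$, where the non-clairvoyant ratio is $\Theta(\min\{m,\log\opt\})$. We do not sharpen that result. Bounding the number of underfilled steps by the depth, as in Lemma~\ref{lem:reserve}, goes back to Graham~\cite{Gra}.

Moseley, Zhang, and Zhao~\cite{MZZ} obtained an $O(1)$-competitive algorithm for maximum flow time in the speed-up curves model. That model describes a job by phases of varying parallelizability, and its guarantees are not known to transfer to DAGs.

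In the offline setting, Svensson~\cite{Sve} proved conditional hardness of beating the factor $2$ for makespan with precedence constraints. Kulkarni and Li~\cite{KL} used hardness of makespan to derive lower bounds for total flow time. Their model allows precedence constraints across release times and has a different objective from Theorem~\ref{thm:hard}.

\section{Conclusions}

Without clairvoyance, FIFO has the best possible competitive ratio for every number of processors. Knowing the work of each job improves this ratio by exactly $1-1/m$. Knowing the whole DAG reduces it to a constant, and so does the promise that jobs have depth $O(\sqrt{\opt})$.

Several questions remain. We have not optimized the constant $76$, and the exact clairvoyant ratio is unknown. Theorem~\ref{thm:hard} is conditional, and it would be interesting to prove NP-hardness outright. Finally, our reduction uses general bipartite dependences, so it leaves open whether a polynomial-time scheduler can achieve a constant ratio on series-parallel DAGs.

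\end{document}
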